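\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ad}{AdS_4\times{\mathbb{CP}}^3}
\newcommand{\AD}{AdS_5\times S^5}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Res}{{\rm Res}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Scaling Function in $\Ad$ and $\AD$ at Three Loops}

\vspace{8mm}
{\bf Abstract}
\end{center}

\noindent
The energy of a long folded string with $J\sim\log S$ is given by the generalized scaling function $f(h,\ell)$. In arXiv:0807.4897 Gromov and Mikhaylov matched its one-loop term with the sum over fluctuations in $\Ad$. For arbitrary $\ell$ the strong coupling expansion has been known to two loops.

In this paper we derive the three-loop term for all $\ell>0$ from the all-loop Bethe equations. It is expressed through elementary functions and one-fold integrals of elementary functions, and it applies to both backgrounds. We evaluate its first two coefficients at large $\ell$ and confirm each of them by a separate calculation.

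\section{Introduction}

The folded string with large spin $S$ and angular momentum $J\sim\log S$ allows one to compare the Bethe ansatz with string theory loop by loop. Its anomalous dimension in $\Ad$ is
\be
\gamma=J\,\frac{f(h,\ell)}{\ell}\,,\qquad \ell=\frac{J}{2h\log S}\,,\qquad
f=\sum_{n\geq0}\hbar^nf_n(\ell)\,,\qquad \hbar=\frac1{4\pi h}\,,
\ee
where $h(\lambda)$ is the coupling in the Bethe equations of \cite{GV}. According to these equations, $f$ is determined by the Freyhult--Rej--Staudacher (FRS) equation \cite{FRS}. The same function describes $\AD$, with $h=\sqrt\lambda/4\pi$ and $\ell=J/(4h\log S)$.

The classical term is $f_0=\sqrt{\ell^2+1}-\ell$, and $f_1$ was found in \cite{FTT,CK}. Gromov and Mikhaylov \cite{GM} recovered $f_1$ from the fluctuations of the $\Ad$ string by cutting off heavy and light modes at the same point of the algebraic curve. The world-sheet cutoff differs from theirs by a constant shift of $h$ \cite{MRT}. An exact $h(\lambda)$ was conjectured in \cite{GS} and tested at two loops for $\ell=0$ in \cite{BBBFV}.

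The two-loop term $f_2(\ell)$ was obtained by Gromov \cite{G} in terms of one-fold integrals. Its expansions were confirmed on the $\AD$ world sheet \cite{GRRTV,GRRT}. Volin \cite{V} set up a recursive solution of the FRS equation and carried it to two loops. His result differs from that of \cite{G} by a term singular at $\ell=0$ (see also \cite{Vth}). Beyond two loops one knows the value at $\ell=0$ \cite{BKK,KSV,BBP}, the $\ell^2$ terms governed by the $O(6)$ model \cite{AM,BK,BBBKP,VON}, and a resummation of the leading logarithms \cite{G}. We know of no three-loop result at finite $\ell$.

In this paper we compute $f_3(\ell)$ for all $\ell>0$. The answer is given in (\ref{F2})--(\ref{fn}). In particular,
\be\label{large}
f_3(\ell)=\Big(24\zeta(3)-\frac{56\pi^2}{15}\Big)\frac1{\ell^4}+\frac{3\zeta(3)}{4\ell^5}+{\cal O}(\ell^{-6})\,.
\ee
We start from the FRS equation and use matched asymptotic expansions. All series in $\hbar$ are formal, with $\ell>0$ fixed.

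\section{Bethe Equations at Strong Coupling}

In this section we turn the FRS equation into a boundary problem valid to all orders in $\hbar$. Let
\be
\epsilon=\pi\hbar\,,\qquad u=\tfrac12(x+1/x)\,,\qquad k=\epsilon\,\partial_u\,,\qquad D=e^{ik}\,,
\ee
with $|x|>1$. A dot denotes $\partial_u$, and boundary values are taken from $\im u>0$.

We use the form of the equation given in \cite{V}, Eqs.~(24), (25) and (32), multiplied by $\epsilon$. It involves the resolvents $R$ of magnons and $R_h$ of holes. They are odd, and have bounded densities supported on $|u|\geq a$ and $|u|\leq a$ respectively, where $a>1$ in our regime. For $\im u>0$,
\be\label{frs}
(1-D^2)R+R_h=-D\Big(K_-+K_++2K_-\frac{D^2}{1-D^2}K_+\Big)DR+D\frac{\ell}{\sqrt{u^2-1}}\,,
\ee
where
\be
K_\pm F(u)=\int_{-1}^1\frac{dv}{2\pi}\frac{\sqrt{1-v^2}}{\sqrt{u^2-1}}\,\frac{F(v)\pm F(-v)}{v-u}\,.
\ee
At infinity $R\simeq-i-(f+\ell)/2u$. The function $K_\pm F$ is fixed by three properties: it is ${\cal O}(u^{-2})$, it has at most inverse square roots at $\pm1$, and its values on the two sides of its cut add up to $F(u)\pm F(-u)$.

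\paragraph{Away from the branch points.}
We remove the convolution in (\ref{frs}) as in \cite{G,V}. Since $R$ is analytic near $[-1,1]$, its Laurent expansion in $x$ gives
\be
\frac{\sin k}{k}R=T+\tilde T\,,\qquad\tilde T(x)=T(1/x)\,,
\ee
with $T$ odd and analytic for $|x|\leq1$. The three properties then imply $K_+DR=2ik\tilde T$. With $B=ke^{ik}/\sin k$, Eq.~(\ref{frs}) becomes
\be\label{calG}
D^{-1}R_h=2ikT-{\cal G}\,,\qquad{\cal G}=K_-B(T-\tilde T)-\frac{\ell}{\sqrt{u^2-1}}\,.
\ee
For $|u|>a$ the function $R_h$ is real, so $2\,\re BT={\cal G}$. The integration constant in this relation vanishes at infinity. For $|u|<1$ the definition of ${\cal G}$ gives $\re{\cal G}=\re B(T-\tilde T)$.

Let $c=\sqrt{k\cot k}$. We define a vector of quasimomenta $Y=(P,\tilde P,G)$ by
\be
G=c^{-1}{\cal G}\,,\qquad P=2cT-G\,,\qquad\tilde P=2c\tilde T+G\,,
\ee
and use the combinations
\be
E=\tfrac12(P+\tilde P)\,,\qquad\Delta=\tfrac12(P-\tilde P)+G\,,\qquad\Lambda=G-\tfrac12\Delta\,.
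\ee
Write $\sigma=\im P$ on $|u|>a$ and $d=\im\Delta$ on $|u|<1$. Since $B=c^2+ik$, the boundary conditions are
\be\label{bvp}
\begin{array}{lll}
|u|>a:&\tilde P,\ G\ \text{real},&\re P=(\tan k)\,\sigma\,,\\
1<|u|<a:&P,\ \tilde P,\ G\ \text{real},&\\
|u|<1:&E,\ i\Delta\ \text{real},&\re\Lambda=-(\tan k)\,d\,.
\end{array}
\ee
The scaling function is read off at infinity:
\be\label{inf}
P\simeq-2i\,,\qquad\tilde P\simeq-\frac{f+\ell}{u}\,,\qquad G\simeq-\frac\ell u\,.
\ee

\paragraph{The point $u=a$.}
The conditions (\ref{bvp}) do not fix the singular terms at the branch points. We find them by matching to Wiener--Hopf solutions, as in \cite{VON}. Let $z=u-a$. A hat denotes the Laplace transform $\int dz\,e^{-sz}$, and $\kappa=\hbar s$. We call a series {\it regular} if it contains only $z^{1/2},z^{3/2},\dots$

The right-hand side of (\ref{frs}) is analytic near $a$. For $z>0$ the imaginary part of (\ref{frs}) is therefore a Wiener--Hopf equation for $\im R$. Its symbol, at $s=it$, is
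\be\label{WH}
1-e^{-2\epsilon|t|}={\cal K}(\kappa){\cal K}(-\kappa)\,,\qquad
{\cal K}(\kappa)=\frac{\sqrt{2\pi\kappa}\,(\kappa/e)^\kappa}{\Gamma(1+\kappa)}\,.
\ee
The transform of a bounded solution is $1/{\cal K}$ times a series in $s^{-1},s^{-2},\dots$ We have $\sigma=2c\,k^{-1}\sin k\;\im R$. The reflection formula for $\Gamma$ then gives
\be\label{edgea}
\hat\sigma=U\hat\Sigma\,,\qquad
U=\sqrt{\cos\pi\kappa}\;e^{-\kappa L-\zeta(3)\kappa^3/3-\zeta(5)\kappa^5/5-\dots}\,,\qquad L=\log\frac s{s_0}\,,
\ee
with $\Sigma$ regular. A factor $e^{{\rm const}\cdot\kappa}$ only shifts the point about which we expand. We may thus choose $s_0$ freely, and from now on $a$ denotes the shifted point.

\paragraph{The point $u=1$.}
Now let $z=1-u$. Since $T$ is analytic at $x=1$, the function $E$ is analytic in $u$ and $d_T=\im(T-\tilde T)=c^{-1}d$ is regular. On functions analytic in the upper half plane, $B$ is the Fourier multiplier
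\be\label{Bplus}
\frac{2\epsilon|t|}{e^{2\epsilon|t|}-1}=B_+(\kappa)+B_+(-\kappa)\,,\qquad
B_+=\tfrac12+\kappa\log\kappa-\kappa\,\psi(1+\kappa)\,.
\ee
Here $B_+$ is analytic for $\re\kappa>0$ and decays at infinity.

The equation $\re{\cal G}=\re B(T-\tilde T)$ says that the Hilbert transform of $\im{\cal G}-Bd_T$ vanishes for $z>0$. The symbol of this transform is proportional to $s^{1/2}/(-s)^{1/2}$, and $s^{1/2}\hat d_T$ is a series in $1/s$. Hence $s^{1/2}(\widehat{\im{\cal G}}-B_+\hat d_T)$ is also a series in $1/s$. It may have a constant term, since ${\cal G}$ may have an inverse square root. We now expand
\be\label{Bexp}
B_+=\tfrac12c^2+\kappa\log s+{\rm const}\cdot\kappa+\zeta(3)\kappa^3+\zeta(5)\kappa^5+\dots
\ee
Let $\mathring\Lambda$ be the series in half-integer powers obtained from $\Lambda$ by omitting the $\log s$ terms in the transform of $\im\Lambda$. Up to ${\cal O}(\hbar^5)$ we obtain
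\be\label{edge1}
c^{-1}\Delta={\cal O}(z^{1/2})\,,\qquad
c\mathring\Lambda+\zeta(3)\hbar^3\partial_u^3\Delta={\cal O}(z^{-1/2})\,.
\ee

\section{Quasimomenta at One Loop}

We need two solutions of (\ref{bvp}), (\ref{edgea}) and (\ref{edge1}), each to first order in $\hbar$. One is the odd solution $Y^+$, which describes the string. The other is an even solution $Y^-$, an analogue of the quasi-energy of finite-gap theory. Put
\be
a=\tfrac12(b+1/b)\,,\quad m=\sqrt{b^2-1}\,,\quad r=\sqrt{b^2-x^2}\,,\quad
\tilde r=\sqrt{b^2-x^{-2}}\,,\quad y=\tfrac12(x-1/x)\,.
\ee
All roots are positive and all logarithms are real for $1<x<b$. They are continued from there through the upper half plane.

At $\hbar=0$, (\ref{bvp}) says that $P/r$ and $G$ are rational in $x$, with $\tilde P(x)=P(1/x)$ and $G(1/x)=-G(x)$. The solutions we need are
\be\label{Y0}
Y_0^+=\frac1y\,(r,\,-\tilde r,\,-m)\,,\qquad Y_0^-=\frac1y\,(r/x,\,-x\tilde r,\,-mu)\,.
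\ee
Only simple poles at $x=\pm1$ are allowed, and they must cancel in $\Delta$. So every odd solution bounded at infinity is a multiple of $Y_0^+$. It follows that each higher order is unique once the normalization is fixed.

The one-loop resolvent is known \cite{Bel,G,V}. We write it in a form which also gives $Y^-$. Define
\be
\begin{aligned}
w_0&=\log\frac{x-1}{x+1}\,,&w&=\log\frac{b-x}{b+x}-w_0\,,&\tilde w&=\log\frac{bx-1}{bx+1}-w_0\,,\\
\nu&=\log\frac{x\tilde r-r}{x\tilde r+r}\,,&\xi&=\log\frac{mx-r}{mx+r}\,,&\tilde\xi&=\log\frac{x\tilde r-m}{x\tilde r+m}\,,
\end{aligned}
\ee
and the constants
\be
\alpha=\log\frac{b^4}{(b+1)^2(b^2+1)}\,,\qquad\beta=\log\frac{m^4}{b^4}\,,\qquad
\delta_\pm=\frac{\alpha-\beta}2\pm\frac1{b+1}\,.
\ee
We claim that the two solutions are $Y^\pm=Y_0^\pm+\hbar Y_1^\pm$, with
\be\label{Y1}
Y_1^\pm=\partial_u(WY_0^\pm)-\delta_\pm\,(0,0,G_0^\pm)\,,\qquad
W=\begin{pmatrix}w-\alpha u&\nu&-2\xi\\ \nu&\tilde w-\alpha u&2\tilde\xi\\ \xi&-\tilde\xi&2w_0-\beta u\end{pmatrix}.
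\ee

For $|u|>a$ we have $\im w=-\pi$, while $\nu,\xi$ are imaginary and the other logarithms are real. For $|u|<1$ we have
\be
w_0-\bar w_0=\nu-\bar\nu=\tilde\xi-\bar\xi=\bar w-\tilde w=i\pi\,.
\ee
These relations give the reality conditions in (\ref{bvp}), together with $\re P_1=\pi\dot\sigma_0$ and $\re\Lambda_1=-\pi\dot d_0$.

Near $u=a$, both signs give $\nu\tilde P_0-2\xi G_0=(-2/b+{\cal O}(z))P_0$. Therefore
\be\label{loc}
\begin{aligned}
\sigma_0^\pm&=\rho_\pm\,z^{1/2}(1+\tau_\pm z+\dots)\,,\\
\sigma_1^\pm&=\partial_z\Big[\Big(\log\frac z{z_0}+\tau'_\pm z+\dots\Big)\sigma_0^\pm\Big]\,,\qquad
z_0=\frac{(b-1)^2}{b}\,e^{a\alpha+2/b}\,.
\end{aligned}
\ee
This has the form (\ref{edgea}) with $s_0=e^{\psi(3/2)}/z_0$ and $\Sigma_1^\pm=\rho_\pm(\tau_\pm+\frac32\tau_\pm')z^{1/2}+\dots$ We will not need the values of $\tau_\pm'$. From (\ref{Y0}),
\be\label{rho}
\rho_+\rho_-=\frac{16b^4}{m^6}\,,\qquad\tau_+-\tau_-=\frac{2b}{m^2}\,.
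\ee

Near $u=1$ the logarithmic singularities cancel in the $E$ component of $WY_0^\pm$. This component is even in $y$ with at most a simple pole, so it is analytic in $u$. The $G$ component is ${\cal O}(y\log y)$ by the choice of $\beta$. The $\Delta$ component is $-m\delta_\pm y+{\cal O}(y^3)$, as shown in the Appendix. The last term in (\ref{Y1}) cancels the pole of its derivative. Thus (\ref{edge1}) holds, which proves the claim.

Let $Z=1-\hbar\alpha$. At infinity,
\be\label{inf1}
Y^+\simeq-\Big(2iZ,\ \frac bu,\ \frac{m(1-\hbar\delta_+)}{u}\Big)\,,\qquad
Y^-\simeq-\Big(\frac iu,\ 2bZ,\ m(Z+\hbar\delta_+)\Big)\,.
\ee
Comparison with (\ref{inf}) gives, to first order,
\be\label{param}
f+\ell=b(1+\hbar\alpha)\,,\qquad\ell=m\big(1+\hbar(\alpha-\delta_+)\big)\,.
\ee
Hence $f_1=(\alpha+m^2\delta_+)/b$ at $m=\ell$, which is the function found in \cite{FTT,GM}.

\section{Three-Loop Energy}

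In quantum mechanics the first-order wave function determines the energy to third order. We use the same idea here. It rests on a bilinear identity, similar in spirit to the quadratic equation of \cite{G}.

Let $Y$ be the all-order solution of Section 2, multiplied by $Z$. By uniqueness, $Y=Y^++{\cal O}(\hbar^2)$. We pair it with the truncated function $Y^-=Y_0^-+\hbar Y_1^-$:
\be
Q=PP^-+\tilde P\tilde P^--2GG^-=2EE^--2(\Delta\Lambda^-+\Lambda\Delta^-)\,.
\ee
By (\ref{inf}) and (\ref{inf1}), $Q\simeq2F/u$ at infinity. Since $Q$ is analytic in the upper half plane,
\be\label{F}
F\equiv Z\big[bZ(f+\ell)-1-m\ell(Z+\hbar\delta_+)\big]=-\frac1{2\pi}\,\im\int_{\mathbb R+i0}Q\,du\,.
\ee

We split $\im Q$ into products of real and imaginary parts, which are singular at the branch points. Near each branch point we define their integrals by Parseval's formula with a cutoff $|t|<t_*$, dropping powers of $t_*$ and of $\log(t_*/s_0)$. At $u=\pm1$ we take $s_0=1$. This rule does not change (\ref{F}), since both factors in $Q$ contain only positive frequencies. It also allows integration by parts. With this rule we define
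\be\label{br}
\langle Y,Y'\rangle=\frac12\int_a^\infty(\sigma\dot\sigma'-\dot\sigma\sigma')\,du+\frac12\int_{-1}^1(d\,\dot d'-\dot d\,d')\,du\,.
\ee

\paragraph{The cuts.}
Let $g=\re P-(\tan k)\sigma$ and $\chi=\re\Lambda+(\tan k)d$. Up to total derivatives, $\im Q$ equals $g\sigma^-+\sigma g^-$ on $|u|>a$ and $-2(\chi d^-+d\chi^-)$ on $|u|<1$. By (\ref{bvp}), $g$ and $\chi$ vanish there. The truncated function leaves the remainders
\be
g^-=-\pi\hbar^2\dot\sigma_1^--\tfrac13k^3\sigma_0^-\,,\qquad
\chi^-=\pi\hbar^2\dot d_1^-+\tfrac13k^3d_0^-\,,
\ee
up to ${\cal O}(\hbar^4)$. Hence
\be\label{master}
F=\hbar^2\langle Y_0^++\hbar Y_1^+,Y_1^-\rangle+\frac{\pi^2\hbar^3}3\langle Y_0^+,\ddot Y_0^-\rangle+C_a+C_1+{\cal O}(\hbar^4)\,.
\ee
The contact terms $C_a$ and $C_1$ come from products of functions supported on opposite sides of $\pm a$ and $\pm1$.

\paragraph{Contact terms.}
For such a product the Parseval integrand is analytic in $\re s>0$, so the contour can be moved to a large semicircle. Only the terms $L^j/s$ contribute. Each $L^j$ is replaced by its mean over the semicircle $|s|=s_0$:
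\be
\overline{L}=\overline{L^3}=0\,,\qquad\overline{L^2}=-\pi^2/12\,.
\ee
At $k=0$ and without logarithms, each of the two products $\sigma^-\re P$ and $\sigma\,\re P^-$ gives $\frac\pi2\Res_a\,\sigma\sigma^-$. This is half of the contribution of the pole of $Q$.

In general $\hat g=(i\,{\rm sgn}\,t-\tan\pi\kappa)\hat\sigma$. By (\ref{edgea}), $\hat g(-s)$ therefore carries the factor $1/U$ where $\hat\sigma(s)$ carries $U$. For the truncated function $\hat\sigma^-=(1-\kappa L)\hat\sigma_0^-+\hbar\hat\Sigma_1^-$, and the part of $g^-$ on $z<0$ carries the opposite sign of $L$. We move all derivatives onto $Y^-$ and use $\cos^{1/2}k+\cos^{-1/2}k=2+{\cal O}(k^4)$. Adding the points $\pm a$, we get
\be\label{Ca}
\begin{aligned}
C_a&=-\Res_a\,\Sigma\;\overline{e^{\kappa L+\zeta(3)\kappa^3/3}\big[(1-\kappa L)\sigma_0^-+\hbar\Sigma_1^-\big]}\\
&=\frac{\pi^2\hbar^2}{96}\rho_+\rho_--\frac{\pi^2\hbar^3}{24}V-\frac{\zeta(3)\hbar^3}8\rho_+\rho_-(\tau_+-\tau_-)\,,
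\end{aligned}
\ee
where $\kappa$ acts as $\hbar\partial_u$ and
\be
V=\Res_a(\Sigma_1^+\ddot\sigma_0^--\sigma_0^+\ddot\Sigma_1^-)=-\tfrac14\rho_+\rho_-\big[\tau_+-\tau_-+\tfrac32(\tau'_+-\tau'_-)\big]\,.
\ee

At $u=1$ the logarithm appears only linearly and averages to zero. Hence $C_1=-2\,\Res_1(\Delta\mathring\Lambda^-+\mathring\Lambda\Delta^-)$. Only the singular terms of $Y$ contribute, and they are fixed by (\ref{edge1}) with $c=1-k^2/6+\dots$ This gives
\be\label{C1}
C_1=\frac{\pi^2\hbar^2}3\Res_1(\ddot\Delta^+\mathring\Lambda^--\mathring\Lambda^+\ddot\Delta^-)+2\zeta(3)\hbar^3\,\Res_1\,\Delta_0^-\partial_u^3\Delta_0^+\,.
\ee

The second bracket in (\ref{master}) also reduces to residues. Apply the same contour argument to the pair $Y_0^+,\ddot Y_1^-$. Infinity does not contribute, and we find
\be
\langle Y_0^+,\ddot Y_0^-\rangle=-\Res_a\,\sigma_0^+\ddot\Sigma_1^--2\,\Res_1(\ddot\Delta_0^+\mathring\Lambda_1^-+\Lambda_0^+\ddot\Delta_1^-)\,.
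\ee
The same formula holds with $+\leftrightarrow-$, and the left side is antisymmetric. We insert the antisymmetrized version into (\ref{master}). It contributes $\pi^2\hbar^3V/6$ at $u=a$, and at $u=1$ it cancels the terms of (\ref{C1}) containing $\mathring\Lambda_1^\pm$. The terms proportional to $\pi^2\hbar^3$ at $u=1$ then add up to $\frac23\pi^2\hbar^3N$, where
\be\label{Ndef}
N=\Res_1(\ddot\Delta_1^+\Lambda_0^--\Lambda_0^+\ddot\Delta_1^-)\,.
\ee

\paragraph{Passing to an ordinary cutoff.}
The two remaining brackets converge at $u=\pm1$ and diverge only logarithmically at $u=a$. Define
\be\label{I}
I_2=\langle Y_0^+,Y_1^-\rangle_{\rm cut}\,,\qquad I_3=\langle Y_1^+,Y_1^-\rangle_{\rm cut}\,.
\ee
The subscript means that the first integral in (\ref{br}) starts at $a+z_*$, and that positive powers of $\log(z_*/z_0)$ are dropped as $z_*\to0$.

To compare the two rules, set $z_0=1$ and take $\sigma=z^{p-1/2}$, $\sigma'=z^{q+1/2}$ near $z=0$. Each rule subtracts its own pole at $p+q=0$ from the analytically continued integral. The Fourier rule exceeds the cutoff rule by
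\be
\begin{aligned}
&\frac1{p+q}\left[\frac{1+q-p}2-\frac{\Gamma(\frac12+p)\Gamma(\frac32+q)}{\pi s_0^{p+q}}\cos\frac{\pi(p-q)}2\right]\\
&\qquad=\frac1{1+2p}\left[\frac12+q-\frac{\pi^2}{16}(p+q)+\frac{7\zeta(3)-8}6(p^2-pq+q^2)+\dots\right].
\end{aligned}
\ee
The logarithms in (\ref{loc}) are generated by $\partial_p$ and $\partial_q$, so
\be
\begin{aligned}
\langle Y_0^+,Y_1^-\rangle&=I_2+\frac{\pi^2}{32}\rho_+\rho_-\,,\\
\langle Y_1^+,Y_1^-\rangle&=I_3-\frac{\pi^2}8V+\Big(\frac78\zeta(3)-1\Big)\rho_+\rho_-(\tau_+-\tau_-)\,.
\end{aligned}
\ee
The total coefficient of $\pi^2\hbar^3V$ in $F$ is $\frac16-\frac1{24}-\frac18=0$.

\paragraph{The result.}
The residues at $u=1$ are computed in the Appendix. Together with (\ref{rho}) they give $F=\hbar^2F_2+\hbar^3F_3+{\cal O}(\hbar^4)$, where
\begin{align}
F_2&=I_2+\pi^2\Big(\frac{2b^4}{3m^6}+\frac{4b^2-1}{12m^4}\Big)\,,\label{F2}\\
F_3&=I_3+\frac{8\,(3\zeta(3)-4)\,b^5}{m^8}+\frac{3\zeta(3)\,b^2(2b^2+1)}{8m^8}+\frac{2\pi^2}3N\,,\label{F3}
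\end{align}
and
\be\label{N}
\begin{aligned}
N={}&(\alpha-\beta)\Big(\frac{3m^2}{16}-\frac3{32}-\frac1{16m^2}\Big)-\alpha\Big(\frac3{16}+\frac{21}{8m^2}+\frac{15}{8m^4}\Big)\\
&+(b-1)\Big(\frac38-\frac{13}{16m^2}-\frac9{m^4}-\frac{67}{4m^6}-\frac{17}{2m^8}\Big)\\
&-\frac5{8m^2}-\frac{135}{16m^4}-\frac{283}{16m^6}-\frac{153}{16m^8}\,.
\end{aligned}
\ee
The integrands of $I_2$ and $I_3$ are given explicitly by (\ref{Y0}) and (\ref{Y1}). Solving (\ref{F}) for $f$, we obtain
\be\label{Phi}
f+\ell=\Phi(b,\ell)+{\cal O}(\hbar^4)\,,\qquad
\Phi=\frac1b\left[m\ell+\frac{1+\hbar\delta_+m\ell}{1-\hbar\alpha}+\frac{\hbar^2F_2+\hbar^3F_3}{(1-\hbar\alpha)^2}\right].
\ee

We know $b$ in terms of $\ell$ only to first order, from (\ref{param}), but this is enough. Direct differentiation gives $\partial_b\alpha+m^2\partial_b\delta_+=0$, and hence $\partial_b\Phi={\cal O}(\hbar^2)$ at the true value of $b$. So $f+\ell$ equals the stationary value of $\Phi$ in $b$, up to ${\cal O}(\hbar^4)$.

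Write $\Phi=\sum\hbar^n\Phi_n$ and $m=\tan\theta$, so that $\Phi_0=\ell\sin\theta+\cos\theta$. Let a prime denote $\partial_\theta=bm\,\partial_b$ at fixed $\ell$. Expanding around the maximum of $\Phi_0$, we arrive at
\be\label{fn}
f_2=\Phi_2+\frac{\Phi_1'^{\,2}}{2b}\,,\qquad
f_3=\Phi_3+\frac{\Phi_1'\Phi_2'}{b}+\frac{\Phi_1'^{\,2}\Phi_1''}{2b^2}\qquad\text{at}\quad b=\sqrt{\ell^2+1}\,.
\ee

\section{Large $\ell$ and Other Tests}

For large $b$ put $v=b/x$ and $\omega=\log\frac{1-v}{1+v}$. Up to relative corrections ${\cal O}(b^{-2})$ we have $\alpha=-2/b$, $\delta_+=2/(3b^3)$ and
\be
\sigma_0^+=-2\sqrt{1-v^2}\,,\quad
\sigma_1^+=-\frac{4(v^3\omega+2v^2+1)}{b\sqrt{1-v^2}}\,,\quad
\sigma_1^-=\frac{4v^2\big((1-2v^2)\omega-3v\big)}{b^2\sqrt{1-v^2}}\,.
\ee
The cutoff rule drops positive powers of $\omega+1$. By (\ref{Psib}), the interval $[-1,1]$ contributes only ${\cal O}(b^{-4})$ to $I_2$ and ${\cal O}(b^{-5})$ to $I_3$. To this accuracy $I_2=-(14+2\pi^2)/(3b^2)$ and
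\be
I_3=\frac8{b^3}\int_0^1\frac{-(v^4+2v^6)\omega^2+(2v-8v^3-8v^5)\omega-11v^2-8v^4}{1-v^2}\,dv=\frac{20+12\pi^2}{5b^3}\,.
\ee
In (\ref{N}) all terms from $b$ down to $b^{-2}$ cancel, leaving $N=-21/(5b^3)+{\cal O}(b^{-5})$. Thus
\be
F_2\simeq\frac{\pi^2-14}{3b^2}\,,\qquad F_3\simeq\frac{24\zeta(3)-28-\frac25\pi^2}{b^3}+\frac{3\zeta(3)}{4b^4}\,.
\ee
Eq.~(\ref{fn}) reduces to $b^3f_2\simeq b^2F_2+\frac{14}3$ and $b^4f_3\simeq b^3F_3-10b^2F_2-\frac{56}3$. The first relation gives $f_2\simeq\pi^2/(3\ell^3)$, in agreement with \cite{V,GRRT}. The second gives (\ref{large}).

\paragraph{The $\ell^{-4}$ term.}
This coefficient can be found without Section 4. For $\ell\gg1$ we may set ${\cal G}=-\ell/u$ and $f=-\dot T(0)/2$, with $T$ regular at the origin. The function $H=(k/\sin k)T-{\cal G}/(2\cos k)$ obeys $\re DH=0$ on $|u|>a$. This is solved by $\eta^{-n}\sqrt{1-\eta^2}$, where $u=a\eta-\hbar\log\frac{1-\eta}{1+\eta}$.

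The Laplace transform of such a solution at the edge contains $1/\Gamma(\frac12-\kappa)$, whereas (\ref{WH}) requires $\Gamma(1+\kappa)$. Up to a shift and a constant, the missing factor is $1+k^2/3+2\zeta(3)\kappa^3$. We supply it, and fix the cubic pole at the origin by regularity of $T$. With $j=\hbar/(a+2\hbar)$,
\be
H\propto\Big(1+\frac{k^2}3\Big)\frac{\sqrt{1-\eta^2}}\eta+\frac{\pi^2j^2}3\frac{\sqrt{1-\eta^2}}{\eta^3}
+\zeta(3)\hbar^3\partial_u^3\Big[(3-\eta^2)\sqrt{1-\eta^2}\Big]\,.
\ee
Normalizing to $H(\infty)=-i$ and expanding at $\eta=0$, we get
\be
\begin{aligned}
\ell&=\frac{2\hbar}j\Big[1-\frac{\pi^2j^2}6+\Big(\frac{2\pi^2}3+6\zeta(3)\Big)j^3\Big]\,,\\
f&=\frac j{2\hbar}\Big[\frac12-\frac{2j}3+\frac{\pi^2j^2}6-\frac{46\pi^2j^3}{45}\Big]\,.
\end{aligned}
\ee
Eliminating $j$ reproduces the coefficient $24\zeta(3)-56\pi^2/15$.

\paragraph{The $\ell^{-5}$ term.}
At odd loop orders this power comes from the first coefficient $c_{2,3}(h)$ of the dressing phase \cite{BES} and is linear in it. The one-loop and three-loop parts of $c_{2,3}$ are $-4/(3\pi)$ and $-3\zeta(3)/(16\pi^3h^2)$. Their ratio is $\frac94\zeta(3)\hbar^2$. Since $f_1$ contains $1/(3\ell^5)$, the function $f_3$ must contain $3\zeta(3)/(4\ell^5)$, as it does.

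\paragraph{The two-loop mismatch.}
The term $\frac12c^2=\frac12-k^2/6+\dots$ in (\ref{Bexp}) affects only the poles at $x=\pm1$, so the boundary conditions on the open intervals do not detect it. If $-k^2/6$ is omitted, (\ref{C1}) changes and $f_2$ increases by
\be
-\frac{\pi^2}{3b}\Res_1\,\ddot\Delta_0^+\Delta_0^-=\frac{\pi^2}{\sqrt{\ell^2+1}}\Big(\frac1{24\ell^6}+\frac1{12\ell^4}\Big)\,.
\ee
For all $\ell$ this is exactly the excess of the result of \cite{V}, Eq.~(12), over that of \cite{G}. It indicates that the mismatch is due to this edge term, rather than to the order of limits suggested in \cite{GRRTV}.

\section{Summary}

We reduced the strong coupling expansion of the FRS equation at fixed $\ell$ to the boundary problem (\ref{bvp}), with explicit conditions at the branch points. Two first-order solutions of this problem then gave the scaling function through three loops, Eqs.~(\ref{F2})--(\ref{fn}). For $\Ad$ this extends the one-loop energy of \cite{GM} by two orders, and for both backgrounds it goes one order beyond \cite{G,V}.

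The result is a consequence of the Bethe equations, and so it is a prediction for the world-sheet theory. We have not reduced $I_2$ and $I_3$ to known special functions. We also have not extracted the expansion at small $\ell$, where the separate terms of (\ref{F3}) are singular. That expansion would allow a further comparison with the cusp anomalous dimension and the $O(6)$ model.

\appendix
\section{Expansions at $u=1$}

Let $\mu=1/m^2$. With $u=\sqrt{1+y^2}$ and $x=u+y$,
\be
\frac rm=1-\mu y-\Big(\mu+\frac{\mu^2}2\Big)y^2-\Big(\frac\mu2+\mu^2+\frac{\mu^3}2\Big)y^3-\Big(\mu^2+\frac{3\mu^3}2+\frac{5\mu^4}8\Big)y^4+\dots
\ee
The functions $y\Delta_0^+$ and $y\Delta_0^-$ are the parts of $r-m$ and $(r-m)/x$ which are even in $y$:
\be
\begin{aligned}
\Delta_0^+&=-my\Big[\mu+\frac{\mu^2}2+\Big(\mu^2+\frac{3\mu^3}2+\frac{5\mu^4}8\Big)y^2+\dots\Big]\,,\\
\Delta_0^-&=-muy\Big[\frac{\mu^2}2+\Big(\mu^3+\frac{5\mu^4}8\Big)y^2+\dots\Big]\,.
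\end{aligned}
\ee
Therefore
\be
\Res_1\,\ddot\Delta_0^+\Delta_0^-=-\frac{2m^2+1}{8m^6}\,,\qquad
\Res_1\,\Delta_0^-\partial_u^3\Delta_0^+=\frac{3b^2(2b^2+1)}{16m^8}\,.
\ee
We also have $\ddot G_0^+=-m(3+2y^2)/y^5$ and $\ddot G_0^-=-3mu/y^5$. For $\phi^+=y(p_0+p_1y^2+\dots)$ and $\phi^-=uy(q_0+q_1y^2+\dots)$ it follows that
\be\label{resgen}
\Res_1(\ddot\phi^+\Lambda_0^--\Lambda_0^+\ddot\phi^-)=\frac{3m}2(q_1-p_1)+mq_0+\frac{(2m^2+1)q_0-p_0}{8m^3}\,.
\ee
For $\phi^\pm=\Delta_0^\pm$ this equals $(4b^2-1)/(4m^4)$, which enters (\ref{F2}).

At one loop, $y$ times the $\Delta$ components of $WY_0^+$ and $WY_0^-$ are the even parts of $\Psi$ and $\Psi/x$, where
\be
\Psi=r\,(w-\nu+2\xi-\alpha u)-m\,(2w_0-\xi-\tilde\xi-\beta u)=\sum_{n\geq1}\Psi_ny^n\,.
\ee
Both brackets vanish at $x=1$ by the choice of $\alpha$ and $\beta$. Put $\Omega=2w_0-\xi-\tilde\xi-\beta$. Differentiating the logarithms gives
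\be
\dot\Omega=\frac1{y^2}\Big(2-\frac mr-\frac m{\tilde r}\Big)\,,\qquad
\partial_x(w-\nu+2\xi)=\frac mr\,\partial_x\Omega-\frac{2(b-1)}{r^2}\,.
\ee
Hence
\be\label{Psi}
\Psi=mA-\frac{2(b-1)}mC-(u-1)(\alpha r-\beta m)\,,
\ee
where
\be
\begin{aligned}
A=-r\int_1^x\Omega\,d\frac1r={}&\Big(\frac{\mu^2}3+\frac{\mu^3}2\Big)y^3+\Big(\frac{\mu^2}2+\frac{7\mu^3}6+\frac{5\mu^4}8\Big)y^4\\
&+\Big(\frac{\mu^2}4+\frac{197\mu^3}{120}+\frac{167\mu^4}{60}+\frac{21\mu^5}{16}\Big)y^5+\dots,\\
C=mr\int_1^x\frac{dx}{r^2}={}&y+\frac{y^2}2-\frac{\mu+\mu^2}6y^3-\Big(\frac18+\frac\mu4+\frac{7\mu^2}{12}+\frac{\mu^3}3\Big)y^4\\
&-\Big(\frac\mu8+\frac{53\mu^2}{60}+\frac{27\mu^3}{20}+\frac{71\mu^4}{120}\Big)y^5+\dots
\end{aligned}
\ee
In particular $\Psi_2=-m\delta_+$ and $\Psi_2-\Psi_1=-m\delta_-$, as used in Section 3. Applying (\ref{resgen}) to $\Delta_1^\pm$, we find
\be
N=-\frac{3m}4(10\Psi_5-6\Psi_4+4\Psi_3-\Psi_2)+\frac3{8m}(2\Psi_4-2\Psi_3+\Psi_2)+\frac{\Psi_2-3\Psi_3}{8m^3}\,.
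\ee
Substitution of (\ref{Psi}) gives (\ref{N}).

Finally, for large $b$ at fixed $x$ we have $A={\cal O}(\mu^2)$ and $C=x-1-\mu(x-1)^3/6+{\cal O}(\mu^2)$. Thus $\Psi=\Psi_1y-2xy^2/(3b^2)+{\cal O}(b^{-3})$, and on $[-1,1]$
\be\label{Psib}
d_0^+={\cal O}(b^{-1})\,,\qquad d_1^+={\cal O}(b^{-2})\,,\qquad d_1^-={\cal O}(b^{-3})\,.
\ee

\end{document}
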